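\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[left=1in,right=1in,top=0.9in,bottom=0.9in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HDE}{HDE}


\title{A counting proof of the Erd\H{o}s-Simonovits conjecture on walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $w_k(G)$ for the average number of walks of length $k$ starting at a vertex of a graph $G$. The inequality $w_k(G)^t\geq w_t(G)^k$ for odd $k\geq t$ with $t$ odd was conjectured by Erd\H{o}s and Simonovits. It was proved with entropy methods by Sa\u{g}lam, and again by Blekherman and Raymond. We derive it from one double count and the inequality of arithmetic and geometric means.
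\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a graph with $n\geq 1$ vertices. A \emph{walk of length $k$} is a sequence $(x_0,\ldots,x_k)$ of vertices in which consecutive terms are adjacent. We write $W_k$ for the number of such walks and put $w_k=w_k(G)=W_k/n$. Our subject is the following statement from \cite[Conjecture 6]{ES}.

\begin{conjecture}[Erd\H{o}s-Simonovits, 1982]\label{conj:es}
A graph of average degree $d$ satisfies $w_k\geq d^k$ for every $k\geq 1$. Moreover, for all odd positive integers $k$ and $t$ with $k\geq t$, it satisfies
$$w_k^t\geq w_t^k.$$
\end{conjecture}

The first assertion is the Blakley-Roy inequality \cite{MS,BlR,Lon}. The second was settled by Sa\u{g}lam \cite{Sag}, who compared random walks using Kullback-Leibler divergence. Blekherman and Raymond \cite{BR} gave a shorter proof by computing a homomorphism domination exponent with the linear program of Kopparty and Rossman \cite{KR}, which itself rests on entropy. Self-contained entropy arguments for more general inequalities were later given by Behague, Crudele, Noel and Simbaqueba \cite{BCNS} and by Wilson \cite{Wil}. Directly or through \cite{KR}, each of these proofs uses a random walk of length $t$ to construct longer random walks, identifies their marginals, and evaluates their entropy or divergence by the Markov property and the chain rule.

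In this note we prove the conjecture, together with the exact exponent found in \cite{BR}, without any of these steps. We attach to each walk of length $t$ a list of $t+2$ positive numbers with product $1$. Summed over all walks, two of the entries give at most $n$, and each of the others gives exactly $W_{t+2}$. The AM-GM inequality then yields $n^2W_{t+2}^t\geq W_t^{t+2}$.

Two earlier ideas lie behind the argument. For $t=1$ our numbers are $1/\deg(x_0)$, $\deg(x_0)\deg(x_1)$ and $1/\deg(x_1)$, and we recover a known proof of $n^2W_3\geq W_1^3$, usually phrased with H\"older's inequality; see \cite[Chapter 5]{Zhao}. The plan of passing from $t$ to $t+2$ with one estimate for each edge of the walk and one for each end comes from \cite{Sag} and \cite{BR}; Remark \ref{rem:entropy} explains the connection. Section \ref{background} contains two routine preliminaries, and Section \ref{proof} contains the proof.

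\section{Reformulation and the AM-GM inequality}\label{background}

As in \cite{Sag,BR}, it is enough to compare lengths that differ by two.

\begin{lemma}\label{lem:step}
Suppose that $G$ satisfies
\begin{equation}\label{eq:step}
n^2\,W_{t+2}^t\geq W_t^{t+2}
\end{equation}
for every $t\geq 1$. Then $w_k^t\geq w_t^k$ whenever $k\geq t\geq 1$ have the same parity, and Conjecture \ref{conj:es} is true for $G$.
\end{lemma}

\begin{proof}
Dividing \eqref{eq:step} by $n^{t+2}$ and taking roots gives $w_{t+2}^{1/(t+2)}\geq w_t^{1/t}$. Hence $w_k^{1/k}$ is nondecreasing along the odd integers and along the even integers, which is the first claim. Since $w_1=d$ and $w_2=\frac1n\sum_v\deg(v)^2\geq d^2$, we also get $w_k\geq d^k$ for every $k\geq 1$.
\end{proof}

Inequality \eqref{eq:step} can be expressed in the language of \cite{KR,BR}. Let $\Hom(F;G)$ be the set of maps $V(F)\to V(G)$ that take edges to edges. The \emph{homomorphism domination exponent} $\HDE(F_1;F_2)$ is the largest $c$ for which every graph $G$ satisfies $|\Hom(F_1;G)|\geq|\Hom(F_2;G)|^c$. Let $P_k$ be the path with $k$ edges, and write disjoint unions as products. Then $|\Hom(P_t;G)|=W_t$ and $|\Hom(P_0^2P_{t+2}^t;G)|=n^2W_{t+2}^t$. So if \eqref{eq:step} holds for all $G$, then $\HDE(P_0^2P_{t+2}^t;P_t)\geq t+2$.

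We will use AM-GM in the following form.

\begin{lemma}\label{lem:amgm}
If $f_1,\ldots,f_m$ are positive functions on a finite nonempty set $X$ whose product is identically $1$, then
$$\prod_{i=1}^m\ \sum_{x\in X}f_i(x)\geq |X|^m.$$
\end{lemma}

\begin{proof}
The arithmetic mean of $f_i$ over $X$ is at least its geometric mean, and the $m$ geometric means have product $1$.
\end{proof}

\section{Proof of the conjecture}\label{proof}

Let $d_j(v)$ be the number of walks of length $j$ that start at $v$. By reversal, it is also the number that end at $v$. Note that $d_0(v)=1$, and that $d_j(v)>0$ for all $j$ if $v$ is not isolated. Cutting a walk at its $(a+1)$-st edge shows that
\begin{equation}\label{eq:cut}
W_{a+b+1}=\sum_{u\sim v}d_a(u)\,d_b(v)\qquad(a,b\geq 0),
\end{equation}
where the sum runs over ordered pairs of adjacent vertices.

\begin{theorem}\label{thm:main}
For every $t\geq 1$, every graph satisfies $n^2W_{t+2}^t\geq W_t^{t+2}$, and $\HDE(P_0^2P_{t+2}^t;P_t)=t+2$. In particular, Conjecture \ref{conj:es} is true.
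\end{theorem}

\begin{proof}
Let $X$ be the set of walks of length $t$ in $G$. We may assume that $|X|=W_t>0$. For $0\leq i\leq t$ and every non-isolated vertex $v$, put
$$r_i(v)=\frac{d_i(v)}{d_{t-i}(v)}.$$
Every walk $x=(x_0,\ldots,x_t)\in X$ satisfies the telescoping identity
\begin{equation}\label{eq:telescope}
r_0(x_0)\cdot\frac{r_1(x_1)}{r_0(x_0)}\cdots\frac{r_t(x_t)}{r_{t-1}(x_{t-1})}\cdot\frac{1}{r_t(x_t)}=1.
\end{equation}
We sum each of these $t+2$ factors over $X$.

The first factor is $1/d_t(x_0)$. The walks that start at a given non-isolated vertex contribute $1$ in total, so its sum is at most $n$. The same holds for the last factor, which is $1/d_t(x_t)$.

For $1\leq i\leq t$ and $u\sim v$, exactly $d_{i-1}(u)\,d_{t-i}(v)$ walks in $X$ have $(x_{i-1},x_i)=(u,v)$. Hence, by \eqref{eq:cut},
$$\sum_{x\in X}\frac{r_i(x_i)}{r_{i-1}(x_{i-1})}
=\sum_{u\sim v}d_{i-1}(u)\,d_{t-i}(v)\cdot\frac{d_{t-i+1}(u)}{d_{i-1}(u)}\cdot\frac{d_i(v)}{d_{t-i}(v)}
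=\sum_{u\sim v}d_{t-i+1}(u)\,d_i(v)=W_{t+2}.$$
Lemma \ref{lem:amgm} now gives $n^2W_{t+2}^t\geq W_t^{t+2}$, and Lemma \ref{lem:step} gives the conjecture.

Finally, if $G$ is a single edge, then $n=W_t=W_{t+2}=2$, so the exponent $t+2$ cannot be increased.
\end{proof}

The homomorphism density of $P_k$ in $G$ is $\tau(P_k;G)=W_k/n^{k+1}=w_k/n^k$. Dividing $w_k^t\geq w_t^k$ by $n^{kt}$ therefore gives the density form of the result.

\begin{corollary}
If $k\geq t\geq 1$ have the same parity, then $\tau(P_k;G)^t\geq\tau(P_t;G)^k$ for every graph $G$.
\end{corollary}

We close with two remarks, neither of which is needed above.

\begin{remark}
The same proof gives Sa\u{g}lam's matrix inequality \cite{Sag}. Let $S$ be a symmetric $n\times n$ matrix and let $p,q\in\mathbb{R}^n$, all with nonnegative entries. With $m_j=\langle p,S^jq\rangle$, the inequality states that
$$\|p\|_2^2\,\|q\|_2^2\;m_{t+2}^t\geq m_t^{t+2}\qquad(t\geq 1).$$
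Assume that $m_t>0$. Give a sequence of indices $(x_0,\ldots,x_t)$ the weight $p(x_0)S(x_0,x_1)\cdots S(x_{t-1},x_t)q(x_t)$, and let $X$ be the set of sequences of positive weight. Its total weight is $m_t$. Put $r_i(v)=(S^ip)(v)/(S^{t-i}q)(v)$, which is defined and positive whenever $v=x_i$ for some $x\in X$.

The sequences with $x_0=v$ have total weight $p(v)(S^tq)(v)$, so the first factor of \eqref{eq:telescope} has weighted sum at most $\|p\|_2^2$. Symmetrically, the last has weighted sum at most $\|q\|_2^2$. The sequences with $(x_{i-1},x_i)=(u,v)$ have total weight $(S^{i-1}p)(u)\,S(u,v)\,(S^{t-i}q)(v)$, so the $i$-th middle factor has weighted sum at most
$$\sum_{u,v}(S^{t-i+1}q)(u)\,S(u,v)\,(S^ip)(v)=m_{t+2}.$$
By the proof of Lemma \ref{lem:amgm} with weighted means, the product of the $t+2$ weighted sums is at least $m_t^{t+2}$, as required.

Taking $S$ to be the adjacency matrix of $G$ and $p=q=d_a$, we obtain $W_{2a}^2W_{2a+t+2}^t\geq W_{2a+t}^{t+2}$, the generalized Erd\H{o}s-Simonovits inequality of \cite{BR2}.
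\end{remark}

\begin{remark}\label{rem:entropy}
The factors in \eqref{eq:telescope} were suggested by the entropy proofs. For a uniformly random walk $(X_0,\ldots,X_t)$ in $G$, the reciprocal of the $i$-th middle factor is
$$\Pr(X_i=x_i\mid X_{i-1}=x_{i-1})\cdot\Pr(X_{i-1}=x_{i-1}\mid X_i=x_i).$$
Sa\u{g}lam uses such forward and backward transition probabilities to build a random walk of length $t+2$ that steps back once at position $i$. In \cite{BR}, the same role is played by the homomorphism $P_{t+2}\to P_t$ that covers the $i$-th edge three times. The simplification here is that the factor sums to exactly $W_{t+2}$ over the walks of length $t$, so no distribution on longer walks has to be constructed or analyzed.
\end{remark}

\end{document}
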